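\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{construction*}{Construction}
\numberwithin{equation}{section}

\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Char}{char}

\begin{document}

\title{A construction of all exceptional Moufang quadrangles\\ from composition algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Boelaert and De Medts obtained the Moufang quadrangles of type $E_6$, $E_7$ and $E_8$ in characteristic not $2$ from tensor products of two composition algebras. We give such a construction over an arbitrary field, with a proof that uses no computer. When the second factor is a purely inseparable field, the same formulas produce the quadrangles of type $F_4$, so every exceptional Moufang quadrangle is obtained.

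The construction also covers isotropic quadrangular algebras. We prove that it yields precisely the proper quadrangular algebras whose quadratic form has dimension at least $5$ and whose map $h$ is non-zero.
\end{abstract}

\noindent
{\tt MSC-2020}: 17A75, 20G41, 51E12, 11E88.

\noindent
{\tt keywords}: Moufang quadrangles, quadrangular algebras, composition algebras, Albert form, characteristic two, $E_6$, $E_7$, $E_8$, $F_4$

\tableofcontents

\section{Introduction}

Four families of Moufang quadrangles in the classification of Tits and Weiss \cite{TW} are exceptional. Those of type $E_6$, $E_7$ and $E_8$ belong to algebraic groups of relative rank two and occur in every characteristic. Those of type $F_4$ occur only over imperfect fields of characteristic $2$. All four families are parametrized by quadrangular algebras $(k,L,q,1,X,\cdot,h,\theta)$ in the sense of Weiss \cite{W}, which were originally given by formulas in coordinates.

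Boelaert and De Medts \cite{BD} found an intrinsic description of the first three families for $\Char(k)\neq2$, inside a tensor product $C_1\otimes_kC_2$ of composition algebras. In characteristic $3$, their proof depends on a computer verification of a cubic identity. Characteristic $2$, and with it the type $F_4$, is outside their scope.

Our goal is one construction for all four families over all fields. The main obstacle is the map $\theta$. If $\Char(k)\ne2$, one can put $\theta(x,v)=\frac12h(x,x\cdot v)$, but in characteristic $2$ it has to be constructed separately. We give a closed formula for $\theta$ on pure tensors, and we show that a linearization of the cubic identity determines $\theta$ up to scalars. This reduces the axioms to a few consequences of the Moufang identities.

\begin{construction*}
Let $k$ be any field. Let $C_1$ be an octonion algebra and $C_2$ a composition algebra over $k$, with norms $n_1$ and $n_2$. In characteristic $2$ we allow $C_2$ to be any field with $C_2^2\subseteq k\subseteq C_2$. Put $A=C_1\otimes_kC_2$. The elements
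\[ [c_1;c_2]:=c_1\otimes1-1\otimes\ol{c_2}\qquad(c_i\in C_i\text{ of equal trace}) \]
form a subspace $\Ss$ of $A$. It carries the Albert form $q_A([c_1;c_2])=n_1(c_1)-n_2(c_2)$ and the isometry $[c_1;c_2]^\natural=[\ol{c_1};c_2]$.

Suppose that $q_A$ is isotropic, and choose $e=[a_1;a_2]\neq0$ with $q_A(e)=0$. Then $a_1$ and $a_2$ satisfy the same quadratic equation, so both $C_i$ are left modules over one quadratic algebra $E$. Choose $u\in e^\perp$ with $q_A(u)\ne0$ that is not orthogonal to all of $e^\perp$. Define
\[ L:=e^\perp/ke,\qquad q:=q_A/q_A(u),\qquad 1:=u+ke,\qquad X:=A/e^\natural A=C_1\otimes_EC_2, \]
\[ x\cdot v:=q_A(u)^{-1}u^\natural(vx),\qquad h(x,y):=(ex)\ol{(uy)}-(uy)\ol{(ex)}. \]
For a pure tensor $z=z_1\otimes z_2$ and $v=[b_1;b_2]\in e^\perp$, put
\begin{equation}\label{eq:pure}
\vartheta_z(v):=\bigl[\,n_2(z_2)\,(a_1z_1)\ol{(b_1z_1)}\;;\;n_1(z_1)\,(a_2z_2)\ol{(b_2z_2)}\,\bigr].
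\end{equation}
If $x\in X$ is represented by a sum of pure tensors $z^{(i)}$, put
\begin{equation}\label{eq:theta}
\theta(x,v):=\sum_i\vartheta_{z^{(i)}}(v)+\sum_{i<j}h(z^{(i)},z^{(j)}\cdot v)-c\,v .
\end{equation}
Here $c\in k$ is chosen so that $\ell(\theta(x,1))=0$, where $\ell$ is a fixed linear form on $L$ with $\ell(1)=1$. We write $\Xi(C_1,C_2,e,u)$ for the resulting tuple $(k,L,q,1,X,\cdot,h,\theta)$.
\end{construction*}

\begin{maintheorem}
Let $k$ be any field.
\begin{enumerate}
\item[\rm(i)] $\Xi(C_1,C_2,e,u)$ is a well-defined proper quadrangular algebra, and $h$ is non-degenerate.
\item[\rm(ii)] It is anisotropic if and only if $C_1$ and $C_2$ are division algebras without isomorphic $4$-dimensional subalgebras. Its type is then as follows.
\[
\begin{array}{c|c|c|c|c}
C_2&\text{separable quadratic}&\text{quaternion}&\text{octonion}&\text{inseparable, degree }d\\ \hline
\text{type}&E_6&E_7&E_8&F_4\\
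\dim L&6&8&12&d+4\\
\dim X&8&16&32&4d
\end{array}
\]
\item[\rm(iii)] Every proper quadrangular algebra over $k$ with $\dim L\geq5$ and $h\ne0$ is equivalent to some $\Xi(C_1,C_2,e,u)$. In particular, every Moufang quadrangle of type $E_6$, $E_7$, $E_8$ or $F_4$ arises from the construction.
\end{enumerate}
\end{maintheorem}

The degree $d$ may be infinite. The conditions $\dim L\ge5$ and $h\neq0$ in (iii) cannot be omitted. Pseudo-quadratic spaces give examples with $\dim L\in\{2,4\}$ and $X$ arbitrarily large, and one can take $h=0$ and $\theta=0$ on any module $X$.

For $\Char(k)\ne2$, the anisotropic case of the construction agrees with that of \cite{BD}; see Remark~\ref{rem:BD}. The use of the Albert form comes from that paper, where it is credited to Garibaldi, and it builds on work of Allison \cite{A88} and of Allison, Benkart and Gao \cite{ABG}. Our space $\Ss$ is modelled on the biquaternion case in \cite[\S16]{KMRT}. Barbier, De Medts and Smet \cite{BDS} treat tensor products of composition algebras without restriction on the characteristic in the setting of operator Kantor pairs. Quadrangles of type $F_4$ were realized inside buildings of type $F_4$ by M\"uhlherr and Van Maldeghem \cite{MV}. Inseparable scalar extensions of octonion algebras appear in the work of Callens and De Medts on Moufang sets \cite{CD}.

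The classification of quadrangular algebras is due to Weiss \cite{W} in the anisotropic case, and to M\"uhlherr and Weiss \cite{MW} in the isotropic case under a non-degeneracy condition. The new point in (iii) is that a single construction produces all these algebras. From the classifications we use only Theorem~\ref{th:weiss} below. The isotropic case is proved directly, with no condition on the size of $k$.

\paragraph{Organization of the paper}
Section~\ref{sec:prelim} collects identities for composition algebras, their tensor products and quadrangular algebras. In Section~\ref{sec:constr} we prove parts (i) and (ii) of the Main Theorem, as Theorems~\ref{th:qa} and~\ref{th:aniso}. In Section~\ref{sec:all} we prove part (iii), as Theorem~\ref{th:all} and Corollary~\ref{cor:moufang}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $k$ is an arbitrary field and vector spaces may be infinite-dimensional. A quadratic form is \emph{regular} if its polar form has zero radical. It is \emph{non-degenerate} if it is anisotropic on that radical. In a non-degenerate space, every non-zero singular vector $p$ belongs to a hyperbolic pair $(p,p')$. We write $\Hh$ for the hyperbolic plane, and we use Witt cancellation of hyperbolic planes freely; see \cite[\S8]{EKM}.

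\subsection{Composition algebras}

A \emph{composition algebra} is a unital $k$-algebra $C$ with a non-degenerate quadratic form $n$ such that $n(xy)=n(x)n(y)$. By Kaplansky's theorem \cite{K} there are two possibilities.
\begin{itemize}
\item $C$ is \emph{regular}: it is $k$ (with $\Char(k)\ne2$), a quadratic \'etale algebra, a quaternion algebra or an octonion algebra.
\item $C$ is \emph{inseparable}: $\Char(k)=2$, $C$ is a field with $C^2\subseteq k\subseteq C$, and $n(x)=x^2$.
\end{itemize}
Composition algebras with isometric norms are isomorphic, and $n$ is hyperbolic unless $C$ is a division algebra.

Write $n(x,y)$ for the polar form, $t(x)=n(x,1)$ for the trace, and $\ol x=t(x)-x$. We use the following standard identities \cite[Chapter~1]{SV}, which are trivial in the inseparable case:
\begin{gather}
x\ol y+y\ol x=n(x,y),\qquad n(xy,z)=n(y,\ol xz)=n(x,z\ol y),\label{eq:c1}\\
\ol x(xy)=n(x)y,\qquad x(\ol yz)+y(\ol xz)=n(x,y)z=(z\ol x)y+(z\ol y)x,\label{eq:c2}\\
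((cy)\ol x)y=c(y\ol xy),\qquad ((cy)\ol x)z+((cz)\ol x)y=c\bigl((y\ol x)z+(z\ol x)y\bigr).\label{eq:c3}
\end{gather}

\begin{lemma}\label{lem:D}
Let $a,b,z,w\in C$. Put $p=(az)\ol{(bz)}$ and $D(w)=n(z,w)az-n(az,w)z$. Then
\begin{enumerate}
\item[\rm(i)] $((az)\ol w)z=n(z,w)az-n(z)aw$, and in particular $pz=n(z)a(\ol bz)$;
\item[\rm(ii)] $pw+D(bw)-bD(w)=n(z)\ol b(aw)$;
\item[\rm(iii)] $t(p)=n(z)n(a,b)$, $n(p,a)=n(z)n(a)t(b)$ and $n(p,b)=n(z)\bigl(t(b)n(a,b)-t(a)n(b)\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{eq:c3} and $z\ol wz=n(z,w)z-n(z)w$.

For (ii), put $x=az$. By (i) and \eqref{eq:c1}, $(w\ol x)z=n(z)aw-D(w)$. Moreover $z\ol x=n(z)\ol a$ and $(bz)\ol x=n(z)n(a,b)-p$. Substituting these into
\[ ((bz)\ol x)w+((bw)\ol x)z=b\bigl((z\ol x)w+(w\ol x)z\bigr) \]
gives
\[ n(z)n(a,b)w-pw+n(z)a(bw)-D(bw)=n(z)t(a)bw-bD(w). \]
Since $n(a,b)w-\ol a(bw)=\ol b(aw)$, this is (ii).

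For (iii), take $c=1,a,b$ in $n(p,c)=n(az,c(bz))$.
\end{proof}

\begin{lemma}\label{lem:recog}
Let $(V,n)$ be a non-degenerate quadratic space with a vector $1$ such that $n(1)=1$, and define $t$ and $\ol a$ as above. Suppose that $V$ has a bilinear product with unit $1$ such that $\ol a(ab)=n(a)b$ and $t(ab)=n(\ol a,b)$ for all $a,b\in V$. Then $V$ is a composition algebra with norm $n$.
\end{lemma}

\begin{proof}
The first identity gives $a^2-t(a)a+n(a)=0$ and $a(ab)=a^2b$. Linearizing the quadratic equation gives $\ol b\,\ol a=n(\ol a,b)-ab=\ol{ab}$. So conjugation is an anti-automorphism, and $V$ is alternative. By Artin's theorem, $n(ab)=(\ol b\,\ol a)(ab)=n(a)n(b)$.
\end{proof}

\subsection{Tensor products of composition algebras}

Let $C_1$ be an octonion algebra and $C_2$ a composition algebra. The algebra $A=C_1\otimes_kC_2$ has the involution $\ol{x_1\otimes x_2}=\ol{x_1}\otimes\ol{x_2}$ and the symmetric bilinear form
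\[ \langle x_1\otimes x_2,y_1\otimes y_2\rangle=n_1(x_1,y_1)\,n_2(x_2,y_2). \]

Let $W=C_1\times C_2$, with the quadratic form $n_1\perp-n_2$, and let $\one=(1,1)$. The map $(c_1,c_2)\mapsto[c_1;c_2]$ identifies $\one^\perp/k\one$ with $\Ss$. Hence $q_A$ and $\natural$ are well defined, and $W\cong\Hh\perp\Ss$. Let $f_A$ be the polar form of $q_A$. If $C_2$ is regular, then $f_A$ and $\langle\ ,\ \rangle$ have zero radical. If $C_2$ is inseparable, then $f_A$ has radical $1\otimes C_2$. In both cases $q_A$ is non-degenerate.

We let $c\in C_i$ act on $A$ by left multiplication on the $i$-th factor. Juxtaposition of such operators, or of elements of $\Ss$, denotes composition; thus $rsx=r(sx)$. For $s=[c_1;c_2]$ we have, as operators,
\[ s=c_1-\ol{c_2}=c_2-\ol{c_1}=c_1+c_2-t(c_1),\qquad s^\natural=\ol{c_1}-\ol{c_2}=c_2-c_1. \]
It follows that, for all $r,s\in\Ss$,
\begin{equation}\label{eq:cliff}
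ss^\natural=s^\natural s=q_A(s),\qquad rs^\natural+sr^\natural=r^\natural s+s^\natural r=f_A(r,s),\qquad\langle sx,y\rangle=-\langle x,sy\rangle .
\end{equation}

Put
\[ \psi(x,y)=x\ol y-y\ol x,\qquad V_{x,y}z=(x\ol y)z+(z\ol y)x-(z\ol x)y. \]
The last two identities below are familiar from the theory of structurable algebras \cite{A78}. We include a proof that is valid in our generality.

\begin{lemma}\label{lem:psi}
For all $x,y,z\in A$ and $s\in\Ss$,
\begin{enumerate}
\item[\rm(i)] $\psi(x,y)\in\Ss$ and $f_A(\psi(x,y),s)=-\langle x,s^\natural y\rangle$;
\item[\rm(ii)] $\psi(sx,y)=\psi(x,s^\natural y)^\natural+\langle x,y\rangle s$;
\item[\rm(iii)] $\psi(x,z)y=V_{x,y}z-V_{z,y}x$;
\item[\rm(iv)] $\psi(x,sy)z=-V_{x,y}(sz)-sV_{y,x}z$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $x,y,z$ are pure tensors. Then
\begin{equation}\label{eq:psi}
\psi(x,y)=\bigl[\,n_2(x_2,y_2)\,x_1\ol{y_1}\;;\;n_1(x_1,y_1)\,x_2\ol{y_2}\,\bigr],
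\end{equation}
and (i) follows from \eqref{eq:c1}.

For (ii), suppose first that $C_2$ is regular. For $r\in\Ss$, part (i) and \eqref{eq:cliff} give
\[ f_A\bigl(\psi(sx,y)-\psi(x,s^\natural y)^\natural,\,r\bigr)=\langle x,(sr^\natural+rs^\natural)y\rangle=\langle x,y\rangle f_A(s,r), \]
which proves (ii). Now let $C_2$ be inseparable. Then $\langle\ ,\ \rangle=0$ and $\natural$ is the identity. By \eqref{eq:psi}, $\psi$ is the $C_2$-bilinear extension of the polar form of $n_1$. Every $s\in\Ss$ is self-adjoint for this form, so (ii) holds again.

Part (iii) is immediate from the definitions. For (iv), it suffices to prove that
\begin{equation}\label{eq:V}
V_{x,y}(sz)+sV_{y,x}z+\psi(x,sy)z-t(c)(x\ol y)z=0
\end{equation}
for $s=c\otimes1$ and for $s=1\otimes c$, with $c$ arbitrary. The two cases are symmetric, so let $s=c\otimes1$. The left side of \eqref{eq:V} is
\[ \alpha_1\otimes(x_2\ol{y_2})z_2+\alpha_2\otimes(y_2\ol{x_2})z_2-\alpha_3\otimes(z_2\ol{y_2})x_2-\alpha_4\otimes(z_2\ol{x_2})y_2, \]
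where, omitting the index $1$ on $x,y,z$,
\begin{align*}
\alpha_1&=(x\,\ol{cy})z-(x\ol y)(\ol cz),&\alpha_2&=c((y\ol x)z)-((cy)\ol x)z,\\
\alpha_3&=c((z\ol y)x)-((cz)\ol y)x,&\alpha_4&=((cz)\ol x)y-c((z\ol x)y).
\end{align*}
By \eqref{eq:c1} and \eqref{eq:c2}, $\alpha_1-\alpha_2=n_1(x,cy)z-n_1(x\ol y,c)z=0$. We have $\alpha_2=\alpha_4$ by \eqref{eq:c3}, and $\alpha_3=\alpha_4$ by \eqref{eq:c2}. So the left side of \eqref{eq:V} equals $\alpha_1\otimes\bigl(n_2(x_2,y_2)z_2-n_2(x_2,y_2)z_2\bigr)=0$.
\end{proof}

\subsection{Quadrangular algebras}

We use the axioms of \cite[Definition 1.17]{W}. As in \cite{MW}, anisotropy is treated as an additional property.

\begin{definition}
A \emph{quadrangular algebra} is a tuple $\Xi=(k,L,q,1,X,\cdot,h,\theta)$ of the following kind. The pair $(L,q)$ is a non-degenerate quadratic space over $k$ with polar form $f$, the vector $1\in L$ satisfies $q(1)=1$, and $X$ is a non-zero vector space. Put $v^\sigma=f(1,v)1-v$. The maps $\cdot\colon X\times L\to X$, $h\colon X\times X\to L$ and $\theta\colon X\times L\to L$ satisfy the following, for all $x,y\in X$, $v,w\in L$ and $\lambda\in k$.
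\begin{itemize}
\item[(A)] The map $\cdot$ is bilinear, $x\cdot1=x$, and $(x\cdot v)\cdot v^\sigma=q(v)x$.
\item[(B1)] The map $h$ is bilinear.
\item[(B2)] $h(x,y\cdot v)=h(y,x\cdot v)+f(h(x,y),1)v$.
\item[(B3)] $f(h(x\cdot v,y),1)=f(h(x,y),v)$.
\item[(C1)] The map $\theta_x:=\theta(x,\,\cdot\,)$ is linear.
\item[(C2)] $\theta_{\lambda x}=\lambda^2\theta_x$.
\item[(C3)] $\theta(x+y,v)=\theta(x,v)+\theta(y,v)+h(x,y\cdot v)-g(x,y)v$ for some function $g\colon X\times X\to k$.
\item[(C4)] For some function $\phi\colon X\times L\to k$,
\[ \theta(x\cdot v,w)=q(v)\theta(x,w^\sigma)^\sigma-f(w,v^\sigma)\theta(x,v)^\sigma+f(\theta(x,v),w^\sigma)v^\sigma+\phi(x,v)w. \]
\item[(D1)] $x\cdot\theta(x,v)=(x\cdot\theta(x,1))\cdot v$.
\end{itemize}
We call $\Xi$ \emph{proper} if $f(1,L)\ne0$. We call it \emph{anisotropic} if $q$ is anisotropic and
\begin{itemize}
\item[(D2)] $\theta(x,1)\in k1$ only for $x=0$.
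\end{itemize}
The map $h$ is \emph{non-degenerate} if $h(x,X)\ne0$ for all $x\neq0$.
\end{definition}

For $\delta,\delta'\in\End(L)$ we write $\delta\equiv\delta'$ if $\delta-\delta'$ is a scalar. Two quadrangular algebras are \emph{equivalent} if their data $(L,q,1,X,\cdot)$ can be identified by linear bijections in such a way that $h'=\lambda h$ and $\theta'_x\equiv\lambda\theta_x$ for some $\lambda\in k^*$ and all $x$.

It is convenient to work with two copies $X^-$ and $X^+$ of $X$. Let $v\in L$ act on $M=X^-\oplus X^+$ by
\[ vx=x\cdot v\in X^+\quad(x\in X^-),\qquad vm=m\cdot v^\sigma\in X^-\quad(m\in X^+). \]
Then $v^2=q(v)$ on $M$, so $M$ is a graded module over the Clifford algebra of $q$. We identify $X$ with $X^-$, and we write $H$ for $h$ regarded as a map $X^-\times X^+\to L$. Thus
\[ x\cdot v=1(vx),\qquad h(x,y\cdot v)=H(x,vy). \]
A \emph{submodule} of $X$ is a subspace $Z$ with $Z\cdot L\subseteq Z$; equivalently, a subspace of $X^-$ stable under products of two elements of $L$. Call a map $L\to X^+$ \emph{inner} if it has the form $v\mapsto vT$ for some $T\in X^-$. Axiom (D1) says exactly that $v\mapsto\theta_x(v)x$ is inner.

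\begin{lemma}\label{lem:H}
Assume \textup{(A)} and \textup{(B1)--(B3)}, and put $\omega(x,y)=f(h(x,y),1)$, regarded as a form on $X^-$ and on $X^+$. Then $\omega$ is alternating, and for $x,y\in X^-$, $m\in X^+$ and $v\in L$,
\begin{align}
f(H(x,m),v)&=\omega(vx,m)=\omega(x,vm),\label{eq:H1}\\
H(vm,vx)&=q(v)H(x,m)-f(H(x,m),v)v,\label{eq:H2}\\
h(x\cdot v,y)&=h(x,y\cdot v)-f(h(x,y),1)v+f(h(x,y),v)1.\label{eq:H3}
\end{align}
\end{lemma}

\begin{proof}
By (B2) with $x=y$, the form $\omega$ is alternating. By (B2) with $v=1$, we have $h(x,y)=h(y,x)+\omega(x,y)1$. Hence (B3) gives
\[ \omega(x\cdot v,y)=f(h(x,y),v)=\omega(y\cdot v,x)+\omega(x,y)f(1,v)=\omega(x,y\cdot v^\sigma), \]
which is \eqref{eq:H1}. Applying (B2) to the pair $vm,x\in X^-$ gives \eqref{eq:H2}. Finally, $h(x\cdot v,y)=h(y,x\cdot v)+\omega(x\cdot v,y)1$, and \eqref{eq:H3} follows from (B2) and (B3).
\end{proof}

\begin{definition}[{\cite[Chapters 12 and 14]{TW}, \cite[\S5]{DSW}}]\label{def:types}
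Let $N$ denote the norm of a separable quadratic field extension of $k$. An anisotropic quadratic form is of type $E_6$, $E_7$, $E_8$ or $F_4$ if, for some such $N$, it is similar to
\begin{itemize}
\item[$E_6$:] $N\otimes\langle1,s_2,s_3\rangle$;
\item[$E_7$:] $N\otimes\langle1,s_2,s_3,s_4\rangle$, where $s_2s_3s_4$ is not a value of $N$;
\item[$E_8$:] $N\otimes\langle1,s_2,\dots,s_6\rangle$, where $-s_2\cdots s_6$ is a value of $N$;
\item[$F_4$:] $\beta(N\perp\alpha N)\perp n_C$, where $C$ is an inseparable composition algebra with norm $n_C$, $\alpha$ is a non-zero value of $n_C$, and $\beta\in k^*$.
\end{itemize}
\end{definition}

\begin{theorem}[{\cite[Chapters 3, 10 and 11]{W}}]\label{th:weiss}
\begin{enumerate}
\item[\rm(i)] If $\Xi$ is a proper anisotropic quadrangular algebra with $\dim L\ge5$, then $q$ is of type $E_6$, $E_7$, $E_8$ or $F_4$.
\item[\rm(ii)] Every anisotropic quadrangular algebra defines a Moufang quadrangle, and equivalent algebras define isomorphic quadrangles. The Moufang quadrangles of type $E_6$, $E_7$, $E_8$ or $F_4$ are those defined by the proper anisotropic algebras whose form $q$ has that type. In these algebras $h\neq0$.
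\end{enumerate}
\end{theorem}

\section{A characteristic-free construction of quadrangular algebras}\label{sec:constr}

We fix $C_1$, $C_2$, $e=[a_1;a_2]$, $u$ and $\ell$ as in the introduction. Since $q_A$ is non-degenerate, $e$ belongs to a hyperbolic pair. Hence $\Ss\cong\Hh\perp L$ and
\begin{equation}\label{eq:witt}
n_1\perp-n_2\;\cong\;2\Hh\perp q_A(u)\,q .
\end{equation}
In particular, $q$ is non-degenerate, $\dim L=\dim C_2+4$, and $f$ has rank at least $4$.

\subsection{The module and the map $h$}

By \eqref{eq:cliff}, applied to a hyperbolic pair containing $e$, the kernel of $e$ on $A$ is $e^\natural A$ and the kernel of $e^\natural$ is $eA$. Put
\[ X^-=X=A/e^\natural A,\qquad X^+=A/eA,\qquad M=X^-\oplus X^+. \]
For $v\in e^\perp$ we have $ve^\natural=-ev^\natural$ and $v^\natural e=-e^\natural v$. So $v$ induces a map $X^-\to X^+$, and $q_A(u)^{-1}v^\natural$ induces a map $X^+\to X^-$. Both depend only on $v+ke$. Together they define an action of $L$ on $M$ with $v^2=q(v)$. The spaces $X^\pm$ are non-zero and have half the dimension of $A$.

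By Lemma~\ref{lem:psi}(i) and (ii), $\psi(eA,A)\subseteq e^\perp$ and $\psi(eA,eA)\subseteq ke$. We therefore have a bilinear map
\[ H\colon X^-\times X^+\to L,\qquad H(x,m)=\psi(ex,m)+ke. \]
The maps of the introduction are $x\cdot v=1(vx)$ and $h(x,y)=H(x,1y)$. After identifying $X^+$ with $X^-$ by the action of $1$, this agrees with the notation of Section~\ref{sec:prelim}. Note that $M$ and $H$ depend on $u$ only through $q_A(u)$.

\begin{lemma}\label{lem:AB}
Axioms \textup{(A)} and \textup{(B1)--(B3)} hold, and $h$ is non-degenerate.
\end{lemma}

\begin{proof}
Axiom (A) holds because $v^\sigma=1v1$ on $M$, and (B1) is clear. The remaining computations take place in $A$, with $v\in e^\perp$. By Lemma~\ref{lem:psi}(i),
\[ f(h(x,y),v)=q_A(u)^{-1}\langle x,ev^\natural uy\rangle,\qquad f(h(x,y),1)=\langle x,ey\rangle. \]
Since $\langle u^\natural vx,ey\rangle=\langle x,vu^\natural ey\rangle=\langle x,ev^\natural uy\rangle$, axiom (B3) follows. By Lemma~\ref{lem:psi}(ii) and $e^\natural v+v^\natural e=0$,
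\[ \psi(ex,vy)-\psi(ey,vx)=\psi(ex,vy)+\psi(vx,ey)=\langle x,vy\rangle e+\langle x,ey\rangle v. \]
This is (B2).

Let $x\notin e^\natural A$, so that $ex\neq0$. If $C_2$ is regular, then $f(h(x,y),1)=-\langle ex,y\rangle\ne0$ for some $y$. If $C_2$ is inseparable, then $\psi$ is a non-degenerate $C_2$-bilinear form with values in the radical $1\otimes C_2$ of $f_A$. This radical meets $ke$ trivially, so again $h(x,X)\ne0$.
\end{proof}

\subsection{The map $\theta$}

The following condition is a linearization of (D1).

\begin{definition}
An endomorphism $\delta$ of $L$ \emph{belongs to} $x\in X^-$ if the map
\[ v\longmapsto\delta(v)y+H(x,vy)x \]
is inner for every $y\in X^-$.
\end{definition}

Adding a scalar to $\delta$ preserves this property. Conversely, we have the following.

\begin{lemma}\label{lem:rigid}
If $\delta$ and $\delta'$ belong to $x$, then $\delta\equiv\delta'$.
\end{lemma}

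\begin{proof}
Put $\varepsilon=\delta-\delta'$. There is a map $T\colon X^-\to X^-$ such that $\varepsilon(v)=vT$ on $X^-$ for all $v\in L$. Taking $v=1$ shows that $T$ is linear. Since $q$ is non-degenerate, $L$ acts faithfully on $M$. Both facts persist when we extend scalars to an algebraic closure of $k$, which we now do.

The space $L$ contains a subspace $2\Hh\perp\langle c\rangle$ with $c\ne0$, and this subspace has no totally singular subspace of dimension $3$. So any two vectors of $L$ are orthogonal to a common anisotropic vector $r$. Such an $r$ anticommutes with both and interchanges $X^-$ and $X^+$. It follows that a product of one or two elements of $L$ vanishes on $M$ as soon as it vanishes on $X^-$.

Let $(v,v')$ be a hyperbolic pair and $w=\varepsilon(v)$. Then $vw=q(v)T=0$ on $X^-$, and hence $vw=0$ on $M$. Therefore
\[ 0=v'vw-vwv'=w-f(w,v')v, \]
so $v$ is an eigenvector of $\varepsilon$.

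Take orthogonal hyperbolic pairs $(p_1,p_1')$ and $(p_2,p_2')$. The vectors $p_1$, $p_1'$, $p_2$, $p_1+p_2$ and $p_1'+p_2$ are all eigenvectors, so $p_1$ and $p_1'$ have the same eigenvalue. Subtracting this scalar from $\varepsilon$ and from $T$, we may assume that $p_1T=p_1'T=0$. Then $T=(p_1'p_1+p_1p_1')T=0$. Thus every $\varepsilon(v)$ vanishes on $X^-$, hence on $M$, and $\varepsilon=0$.
\end{proof}

\begin{lemma}\label{lem:pure}
Let $z=z_1\otimes z_2$. Formula \eqref{eq:pure} defines an endomorphism $\vartheta_z$ of $L$ that belongs to $z$. Moreover, $v\mapsto\vartheta_z(v)z$ is inner, and $f(\vartheta_z(v),v)=c\,q(v)$ for a constant $c$.
\end{lemma}

\begin{proof}
Let $v=[b_1;b_2]\in e^\perp$, and put
\[ \mu=n_1(a_1,b_1)=n_2(a_2,b_2),\qquad\nu_i=n_i(z_i),\qquad\nu=\nu_1\nu_2. \]
Let $p_i$ and $D_i$ be as in Lemma~\ref{lem:D}, for $a_i,b_i,z_i\in C_i$. By Lemma~\ref{lem:D}(iii), both entries of $\vartheta_z(v)=[\nu_2p_1;\nu_1p_2]$ have trace $\nu\mu$, and
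\[ f_A(\vartheta_z(v),e)=0,\qquad f_A(\vartheta_z(v),v)=-\nu\,t(a_1)\,q_A(v). \]
For $(b_1,b_2)=(1,1)$ the formula gives $\nu e$, and for $(b_1,b_2)=(a_1,a_2)$ it gives $0$. So $\vartheta_z$ is well defined on $L$, and the last claim holds.

In the rest of the proof, $\sim$ denotes congruence modulo $eA$. Thus $a_1y\sim\ol{a_2}y$ and $\ol{a_1}y\sim a_2y$ for all $y\in A$. As an operator, $\vartheta_z(v)=\nu_2p_1+\nu_1p_2-\nu\mu$. By Lemma~\ref{lem:D}(i),
\[ \vartheta_z(v)z=\nu(a_1\ol{b_1}+a_2\ol{b_2}-\mu)z=\nu(a_1\ol{b_1}-b_2\ol{a_2})z\sim\nu(\ol{b_1}-b_2)\ol{a_2}z=-\nu\,v\,\ol{a_2}z. \]
So $v\mapsto\vartheta_z(v)z$ is inner.

Let $P_i$ be the operator $w\mapsto n_i(z_i,w)z_i$ on the $i$-th factor. Then
\[ D_i=a_iP_i-P_i\ol{a_i}=P_ia_i-\ol{a_i}P_i. \]
By \eqref{eq:psi} and Lemma~\ref{lem:D}(i), we have for all $y\in A$
\begin{align*}
\psi(a_1z,y)z&=\langle z,y\rangle a_1z-\nu_1a_1P_2y-\nu_2P_1\ol{a_1}y,\\
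\psi(\ol{a_2}z,y)z&=\langle z,y\rangle\ol{a_2}z-\nu_2\ol{a_2}P_1y-\nu_1P_2a_2y.
\end{align*}
Subtracting gives $\psi(ez,y)z\sim Uy$, where $U=\nu_2D_1+\nu_1D_2$. Since $v=b_1+b_2-t(b_1)$, Lemma~\ref{lem:D}(ii) yields
\[ \vartheta_z(v)+Uv-vU=\nu(\ol{b_1}a_1+\ol{b_2}a_2-\mu)=\nu(\ol{b_2}a_2-\ol{a_1}b_1). \]
Finally, $(\ol{b_2}a_2-\ol{a_1}b_1)y\sim(\ol{b_2}-b_1)a_2y=-va_2y$. Hence
\[ \vartheta_z(v)y+\psi(ez,vy)z\sim v(U-\nu a_2)y. \]
The operator $U-\nu a_2$ does not depend on $v$, so $\vartheta_z$ belongs to $z$.
\end{proof}

\begin{lemma}\label{lem:sum}
If $\delta$ belongs to $x$ and $\delta'$ belongs to $x'$, then
\[ \delta''\colon v\longmapsto\delta(v)+\delta'(v)+H(x,vx') \]
belongs to $x+x'$. If $v\mapsto\delta(v)x$ and $v\mapsto\delta'(v)x'$ are also inner, then so is $v\mapsto\delta''(v)(x+x')$.
\end{lemma}

\begin{proof}
For the first claim, we must show that $v\mapsto H(x,vx')y+H(x,vy)x'+H(x',vy)x$ is inner. By Lemma~\ref{lem:psi}(iii) and (iv),
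\begin{align*}
\psi(ex,vx')y&=-V_{ex,x'}(vy)-vV_{x',ex}y,\\
\psi(ex,vy)x'&=V_{ex,x'}(vy)-V_{vy,x'}(ex),\\
\psi(ex',vy)x&=V_{vy,x'}(ex)+eV_{x',vy}x.
\end{align*}
Modulo $eA$, the sum is $-vV_{x',ex}y$, as required. For the second claim, (B2) gives
\begin{multline*}
\delta''(v)(x+x')=\delta(v)x+\delta'(v)x'+\bigl(\delta(v)x'+H(x,vx')x\bigr)\\
+\bigl(\delta'(v)x+H(x',vx)x'\bigr)+\omega(x,x')vx',
\end{multline*}
and each of the five terms is inner.
\end{proof}

\begin{theorem}\label{th:qa}
The map $\theta$ in \eqref{eq:theta} is well defined, and $\Xi(C_1,C_2,e,u)$ is a proper quadrangular algebra with $h$ non-degenerate.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:pure} and~\ref{lem:sum}, the right side of \eqref{eq:theta} is an endomorphism belonging to $x$. By Lemma~\ref{lem:rigid}, it is the only such endomorphism $\delta$ with $\ell(\delta(1))=0$. So $\theta$ is well defined, and (C1) holds.

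Since $\lambda^2\theta_x$ belongs to $\lambda x$, axiom (C2) holds. Lemma~\ref{lem:sum} gives (C3), with $g(x,y)=\ell(h(x,y))$. The same two lemmas give (D1). Properness holds by the choice of $u$. In view of Lemma~\ref{lem:AB}, only (C4) remains.

By \eqref{eq:H1}, $f(H(x,vy),v)=\omega(x,y)q(v)$. Together with Lemma~\ref{lem:pure}, this shows that for each $x$ there is $c\in k$ with $f(\theta_xv,v)=c\,q(v)$ for all $v$. Linearizing, we get
\[ f(\theta_xv,w)+f(\theta_xw,v)=c\,f(v,w). \]

Suppose that $q(v)\ne0$, and let $\tau_v$ be the reflection in $v$. Let $G$ be the operator $1v$ on $M$, and put $\rho=\tau_1\tau_v$. Then $GwG^{-1}=\rho(w)$ for all $w\in L$. Two applications of \eqref{eq:H2} give $H(Gx,Gm)=q(v)\rho(H(x,m))$. Hence
\[ q(v)\rho(\theta_xw)Gy+H(Gx,\rho(w)Gy)Gx=q(v)\,G\bigl(\theta_x(w)y+H(x,wy)x\bigr). \]
The bracket has the form $wT$, so the right side equals $\rho(w)\bigl(q(v)GT\bigr)$. Thus $q(v)\rho\theta_x\rho^{-1}$ belongs to $Gx=x\cdot v$. Since $\tau_1=-\sigma$, Lemma~\ref{lem:rigid} gives
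\[ \theta_{x\cdot v}\equiv q(v)\,\sigma\tau_v\theta_x\tau_v\sigma . \]
Now
\begin{align*}
q(v)\tau_v\theta_x\tau_vw&=q(v)\theta_xw-f(\theta_xw,v)v-f(w,v)(\theta_xv-cv)\\
&=q(v)\theta_xw-f(w,v)\theta_xv+f(\theta_xv,w)v .
\end{align*}
Replacing $w$ by $w^\sigma$ and applying $\sigma$, we obtain (C4) for anisotropic $v$.

For fixed $x$, axiom (C4) asserts that a certain quadratic map from $L$ to $\End(L)/k$ vanishes. If $k$ is infinite, it is enough to check this on anisotropic vectors. If $k$ is finite, we extend scalars to an algebraic closure. Then $C_2$ remains a composition algebra, and $\theta$ commutes with the extension by \eqref{eq:theta}. So (C4) holds in all cases.
\end{proof}

\subsection{Quadrangular algebras of type $E_6$, $E_7$, $E_8$ and $F_4$}

The next lemma concerns an arbitrary quadrangular algebra. Its first step follows the idea of \cite[(13.47)]{TW}, which is also used in \cite{BD}.

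\begin{lemma}\label{lem:D2}
Let $\Xi$ be a proper quadrangular algebra with $\dim L\ge5$, $q$ anisotropic and $h$ non-degenerate. If \textup{(D2)} fails, then $q$ is the norm of an octonion algebra.
\end{lemma}

\begin{proof}
The field $k$ is infinite, since it has an anisotropic form of dimension at least $5$. Let $x\ne0$ satisfy $\theta(x,1)\in k1$. As $q$ is anisotropic, the map $v\mapsto x\cdot v$ is injective, so $\theta_x\equiv0$ by (D1). Apply (D1) to $x+\lambda y$ and compare coefficients of $\lambda$. This gives
\[ x\cdot h(x,y\cdot v)=(x\cdot h(x,y))\cdot v\qquad(y\in X,\ v\in L). \]
Hence $x\cdot h(x,X)$ is a submodule. It contains $x\cdot w$ for some $w\ne0$, so it contains $(x\cdot w)\cdot w^\sigma=q(w)x$. Thus $h(x,y)=1$ for some $y$. It follows that $h(x,y\cdot v)=v$ for all $v$, and that $x\cdot L$ is a submodule.

Define a product on $L$ by $x\cdot(a*b)=(x\cdot b)\cdot a$. It has unit $1$, and $a^\sigma*(a*b)=q(a)b$. By \eqref{eq:H1},
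\[ f(1,a*b)=\omega((x\cdot b)\cdot a,y)=\omega(x\cdot b,y\cdot a^\sigma)=f(h(x,y\cdot a^\sigma),b)=f(a^\sigma,b). \]
By Lemma~\ref{lem:recog}, $L$ is a composition algebra. It is an octonion algebra because $f\ne0$ and $\dim L\ge5$.
\end{proof}

\begin{theorem}\label{th:aniso}
The algebra $\Xi(C_1,C_2,e,u)$ is anisotropic if and only if $C_1$ and $C_2$ are division algebras without isomorphic $4$-dimensional subalgebras. In that case, $q$ is of type $E_6$, $E_7$ or $E_8$ if $C_2$ is regular of dimension $2$, $4$ or $8$, respectively, and $q$ is of type $F_4$ if $C_2$ is inseparable.
\end{theorem}

\begin{proof}
By \eqref{eq:witt}, the Witt index of $W$ is at least $2$, and $q$ is isotropic if and only if this index is at least $3$. So $q$ is isotropic whenever $C_1$ or $C_2$ is a split octonion algebra. If $C_2$ is $k$ or $k\times k$, then \eqref{eq:witt} forces $C_1$ to be split.

If $C_2=M_2(k)$, then $\vartheta_z=0$ for every pure tensor $z$ with $n_2(z_2)=0$, because $C_2$ is associative. These tensors span $A$, so one of them has non-zero image in $X$, and (D2) fails. We may therefore assume that $C_1$ and $C_2$ are division algebras.

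An isomorphism between $4$-dimensional subalgebras preserves norms. Its graph is a totally singular subspace of $W$ of dimension $4$, so $q$ is isotropic.

Conversely, suppose that $q$ is isotropic. Then $\one$, $(a_1,a_2)$ and some $(b_1,b_2)$ span a totally singular subspace of $W$ of dimension $3$. This subspace projects injectively to each $C_i$. The subalgebra generated by $a_i$ and $b_i$ is associative and is spanned by $1,a_i,b_i,a_ib_i$. It is a vector space over the quadratic field $k[a_i]$, so it has dimension $4$. Its multiplication table is determined by the traces and norms of $a_i$ and $b_i$ together with $n_i(a_i,b_i)$. These do not depend on $i$, so the two subalgebras are isomorphic.

Now suppose that $q$ is anisotropic but (D2) fails. By Lemma~\ref{lem:D2}, $q$ is an octonion norm, so $C_2$ is a quaternion algebra. Scalar multiples of octonion norms have trivial Clifford invariant, and the Clifford invariant of $n_2$ is the Brauer class of $C_2$; see \cite[\S14]{EKM}. By \eqref{eq:witt}, $C_2$ is split, a contradiction.

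The last assertion follows from Theorem~\ref{th:weiss}(i), since $\dim L=\dim C_2+4$ and $q$ is regular exactly when $C_2$ is.
\end{proof}

For the types $E_6$, $E_7$ and $E_8$, the choices in the next proof are those of \cite[\S3.4.1]{BD}.

\begin{lemma}\label{lem:forms}
Let $q_0$ be a form of type $E_6$, $E_7$, $E_8$ or $F_4$. There exist an octonion algebra $C_1$, a composition algebra $C_2$ and $\lambda\in k^*$ such that $n_1\perp-n_2\cong2\Hh\perp\lambda q_0$.
\end{lemma}

\begin{proof}
We may assume that $q_0$ is one of the forms in Definition~\ref{def:types}. The algebras below are obtained by Cayley--Dickson doubling. For $E_6$, $E_7$ and $E_8$, take $n_1=N\otimes\langle1,s_2\rangle\otimes\langle1,s_3\rangle$, and take for $n_2$, respectively,
\[ N,\qquad N\otimes\langle1,-s_2s_3s_4\rangle,\qquad N\otimes\langle1,s_4s_6\rangle\otimes\langle1,s_5s_6\rangle. \]
Then $n_1\perp-n_2\cong N\perp-N\perp s_2s_3q_0$, and $N\perp-N\cong2\Hh$. For $E_8$ we have used that $-s_4s_5s_6N\cong s_2s_3N$.

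For $F_4$, take $n_1=N\otimes\langle1,\alpha\rangle\otimes\langle1,\beta\rangle$ and $C_2=C$. If $\gamma\neq0$ is a value of $n_C$, then $\gamma N\perp n_C$ is isotropic with radical $C$, so it is isometric to $\Hh\perp n_C$. Applying this with $\gamma=1$ and $\gamma=\alpha$ gives $n_1\perp n_C\cong2\Hh\perp q_0$.
\end{proof}

\begin{remark}
In type $F_4$, the algebra $A$ is an octonion algebra over the field $C_2$. The space $X$ has dimension $4$ over $C_2$, and $h(x,y)$ is the polarized norm of $ex$ and $uy$.

For an example, let $k=\mathbb F_2(\alpha,\beta)$ with $\alpha,\beta$ indeterminates, and let $N(x,y)=x^2+xy+y^2$. Let $C_1$ have norm $N\otimes\langle1,\alpha\rangle\otimes\langle1,\beta\rangle$, and let $C_2=k(\sqrt\alpha)$. Then $q$ is similar to $\beta N\perp\alpha\beta N\perp\langle1,\alpha\rangle$, which is anisotropic by comparison of leading monomials.
\end{remark}

\begin{remark}\label{rem:BD}
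Let $\Char(k)\ne2$ and $\ell=\frac12f(1,\,\cdot\,)$. Then (C2) and (C3) give $\theta(x,v)=\frac12h(x,x\cdot v)$. Let $e_0$, $e_1$, $u$, $\bullet$ and $X_0$ be as in \cite[\S3.4.2]{BD}, and take $e=e_1$. Identify $L$ with $\{e_0,e_1\}^\perp$. By \eqref{eq:cliff}, we have $v\bullet(e_1z)=e_0\bullet(vz)$ for $v\in L$ and $z\in A$. It follows that $z\mapsto e_0\bullet(uz)$ is an isomorphism $X\to X_0$ which carries our maps $\cdot$ and $h$ to those of \cite{BD}. So we also obtain a computer-free proof that the construction of \cite{BD} gives a quadrangular algebra.
\end{remark}

\section{A unified description of quadrangular algebras}\label{sec:all}

In this section, all quadrangular algebras are proper and satisfy $\dim L\ge5$ and $h\ne0$. We show that such an algebra is essentially determined by $q$, and that $q$ is one of the forms obtained above.

\subsection{Isotropic forms}\label{ss:iso}

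Suppose that $q$ is isotropic. For $p,d\in L$, let $p\wedge d$ be the endomorphism $w\mapsto f(w,p)d-f(w,d)p$. If $(p,p')$ is a hyperbolic pair, then $M=\ker p\oplus\ker p'$ and $\ker p=pM$. So (C4), applied with $v=p^\sigma$, shows that for $x\in X^-$,
\begin{equation}\label{eq:wedge}
px=0\quad\Longrightarrow\quad\theta_x\equiv p\wedge d\ \text{ for some }d\in L.
\end{equation}

\begin{lemma}
The Witt index of $q$ is at least $2$.
\end{lemma}

\begin{proof}
Let $(p,p')$ be a hyperbolic pair, and suppose that $L_1=\{p,p'\}^\perp$ is anisotropic. Put $Z=X^-\cap\ker p$. Let $0\ne x\in Z$ and let $d$ be as in \eqref{eq:wedge}. By (D1), there is $T\in X^-$ with $f(w,p)\,dx=wT$ for all $w\in L$. Taking $0\neq w\in L_1$ gives $T=0$, and taking $w=p'$ then gives $dx=0$. Comparing components in $\ker p\oplus\ker p'$ shows that $d\in kp$. Hence $\theta_x\equiv0$ for all $x\in Z$.

By (C3), the map $v\mapsto H(x,vy)$ is therefore a scalar for $x,y\in Z$. It vanishes at $p$, so it is zero. As $LZ$ spans $X^+$, we get $H(Z,X^+)=0$. The same argument applies to $p'$, so $h=0$, a contradiction.
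\end{proof}

Fix orthogonal hyperbolic pairs $(p_1,p_1')$ and $(p_2,p_2')$. Let $L_0\neq0$ be their orthogonal complement, and fix an anisotropic vector $l_0\in L_0$. Put $Y^\pm=X^\pm\cap\ker p_1\cap\ker p_2$. Then $Y^+=l_0Y^-$, and
\begin{equation}\label{eq:decomp}
X^\pm=Y^\pm\oplus p_1'Y^\mp\oplus p_2'Y^\mp\oplus p_2'p_1'Y^\pm .
\end{equation}
In particular, $Y^-$ generates the module $X$, and $M$ is determined by the action of $L_0$ on $Y^-\oplus Y^+$.

We grade $L$ and $M$ by $\mathbb Z^2$. The vectors $p_1,p_1',p_2,p_2'$ have degrees $(2,0)$, $(-2,0)$, $(0,2)$, $(0,-2)$, and $L_0$ has degree $(0,0)$. The four summands in \eqref{eq:decomp} have degrees $(1,1)$, $(-1,1)$, $(1,-1)$, $(-1,-1)$. The action of $L$ respects this grading.

The map $H$ also respects it. Indeed, for a hyperbolic pair $(p,p')$, identity \eqref{eq:H2} gives $H(\ker p,\ker p)\subseteq kp$, and \eqref{eq:H1} gives $H(\ker p,\ker p')\subseteq\{p,p'\}^\perp$. The same holds with $p$ and $p'$ interchanged.

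\begin{lemma}\label{lem:kappa}
For each $x\in Y^-$ there is a scalar $\kappa(x)$ such that $\theta_x\equiv\kappa(x)\,p_1\wedge p_2$. It satisfies
\begin{equation}\label{eq:key}
H(x,p_2'p_1'm)\,x=\kappa(x)\,m\qquad\text{for all }m\in Y^+.
\end{equation}
There exists $x\in Y^-$ with $\kappa(x)\ne0$. For any such $x$, the map $l\mapsto lx$ is a bijection from $L_0$ to $Y^+$.
\end{lemma}

\begin{proof}
By \eqref{eq:wedge}, $\theta_x\equiv p_1\wedge d_1\equiv p_2\wedge d_2$. Both wedges have rank at most $2$ and $\dim L\ge5$, so they are equal. Evaluating at $p_1'$ gives $d_1\in kp_1+kp_2$. This proves the first claim.

Put $z=p_1'm$. In the same way, $\theta_z\equiv\kappa'\,p_1'\wedge p_2$ for some $\kappa'\in k$. By (C3), and by (D1) applied to $x+z$ and $v=p_2'$,
\[ \bigl(-\kappa(x)p_1-\kappa'p_1'+H(x,p_2'z)\bigr)(x+z)\in p_2'M . \]
Here $H(x,p_2'z)\in L_0$, and $p_2'M$ has no component of degree $(1,1)$. The component of degree $(1,1)$ on the left is $-\kappa(x)m+H(x,p_2'z)x$. This proves \eqref{eq:key}.

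Suppose that $\kappa$ vanishes on $Y^-$. As in the previous proof, (C3) gives $H(Y^-,LY^-)=0$. Let $0\ne x\in Y^-$, $m\in Y^+$ and $l=H(x,p_2'p_1'm)\in L_0$. For $c\in L_0$, identity \eqref{eq:H1} gives
\[ f(l,c)=\omega(x,p_2'p_1'cm)=f(H(x,p_1'cm),p_2')=0. \]
By \eqref{eq:key} we have $lx=0$, so $q(l)=0$. As $q$ is non-degenerate, $l=0$. Thus $H(Y^-,X^+)=0$, and \eqref{eq:H3} gives $h=0$, a contradiction.

Now let $\kappa(x)\ne0$. The map $l\mapsto lx$ is surjective by \eqref{eq:key}. Suppose that $lx=0$ with $0\ne l\in L_0$. Then $l$ is singular and belongs to a hyperbolic pair in $L_0$. The first paragraph, applied to $p_1$ and $l$, gives $\kappa(x)\,p_1\wedge p_2=\lambda\,p_1\wedge l$ for some $\lambda\in k$. Evaluating at $p_1'$ gives $\kappa(x)=0$, a contradiction.
\end{proof}

Call $x\in Y^-$ a \emph{generator} if $l\mapsto lx$ is a bijection $L_0\to Y^+$. This property depends only on the module $M$. A generator $x$ satisfies $Y^-=l_0L_0x$, so it generates $X$. For $c,l\in L_0$, identities \eqref{eq:key} and \eqref{eq:H1} give
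\begin{equation}\label{eq:gen1}
H(x,p_2'p_1'lx)=\kappa(x)\,l,\qquad\omega(x,p_2'p_1'clx)=\kappa(x)f(c,l).
\end{equation}
Using the grading and \eqref{eq:H1} once more, we find
\begin{equation}\label{eq:gen2}
H(x,lx)=0,\qquad H(x,p_1'clx)=\kappa(x)f(c,l)\,p_2,\qquad H(x,p_2'clx)=-\kappa(x)f(c,l)\,p_1.
\end{equation}
By \eqref{eq:decomp}, these formulas determine $H(x,\,\cdot\,)$ on all of $X^+$.

\begin{lemma}\label{lem:comp}
Let $x\in Y^-$ with $\kappa(x)\ne0$. The rule $(a*b)x=al_0^{-1}bx$ makes $L_0$ into a composition algebra with unit $l_0$ and norm $q/q(l_0)$. This algebra and the scalar $q(l_0)$ determine the graded module $M$.
\end{lemma}

\begin{proof}
Clearly $l_0$ is a unit element. Conjugation is given by $\ol a=l_0al_0^{-1}$, so $\ol al_0^{-1}=l_0^{-1}a$. Hence $\ol a*(a*b)=q(a)q(l_0)^{-1}b$. By \eqref{eq:gen1},
\[ \kappa(x)f(l_0,a*b)=\omega(x,p_2'p_1'l_0al_0^{-1}bx)=\kappa(x)f(\ol a,b). \]
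So Lemma~\ref{lem:recog} applies. The action of $L_0$ on $Y^-\oplus Y^+$ is given by
\[ a(l_0^{-1}bx)=(a*b)x,\qquad a(bx)=q(l_0)\,l_0^{-1}(\ol a*b)x.\qedhere \]
\end{proof}

\subsection{Uniqueness}

We reduce anisotropic forms to isotropic ones by extending scalars. Suppose that $q$ is anisotropic. Then $k$ is infinite. Since $f\ne0$, the space $L$ contains a regular plane, which becomes hyperbolic over a separable quadratic extension $K/k$. The form $q_K$ is non-degenerate because $K/k$ is separable.

Add scalars to the maps $\theta_x$ so that $\ell(\theta(x,1))=0$, for some linear form $\ell$ with $\ell(1)=1$. Then $x\mapsto\theta_x$ is a quadratic map, and the axioms are polynomial identities over an infinite field. So $\Xi$ extends to a quadrangular algebra $\Xi_K$, to which Section~\ref{ss:iso} applies.

\begin{proposition}\label{prop:A}
If $\Xi$ and $\Xi'$ have the same $(L,q,1,X,\cdot)$, then they are equivalent.
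\end{proposition}

\begin{proof}
Suppose first that $q$ is isotropic. Choose $x\in Y^-$ with $\kappa(x)\neq0$, and put $\lambda=\kappa'(x)/\kappa(x)$, where $\kappa'$ refers to $\Xi'$. Consider the set of all $y\in X$ such that
\[ h'(y,\,\cdot\,)=\lambda h(y,\,\cdot\,)\qquad\text{and}\qquad\theta'_y\equiv\lambda\theta_y. \]
It contains $x$, by Lemma~\ref{lem:kappa}, \eqref{eq:gen1} and \eqref{eq:gen2}. It is a submodule, by \eqref{eq:H3} and (C2)--(C4). Hence it equals $X$. Also $\lambda\ne0$, because $h'\ne0$.

If $q$ is anisotropic, apply this to $\Xi_K$ and $\Xi'_K$. The scalar $\lambda$ lies in $k$, since $h$ and $h'$ are non-zero and defined over $k$.
\end{proof}

Given an isometry $\rho$, a \emph{$\rho$-isomorphism} $\eta\colon M\to M'$ is a linear bijection that preserves the decompositions into $X^-$ and $X^+$ and satisfies $\eta(vm)=\rho(v)\eta(m)$.

\begin{proposition}\label{prop:B}
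If $\Xi$ and $\Xi'$ have the same $(L,q)$, then there is a $\rho$-isomorphism $M\to M'$ for some isometry $\rho$ of $L$.
\end{proposition}

\begin{proof}
Suppose first that $q$ is isotropic, and use the same $p_i$, $p_i'$ and $l_0$ for both algebras. Lemma~\ref{lem:comp} gives two composition algebra structures on $L_0$ with the same unit and norm. Let $\rho$ be an isomorphism between them, extended by the identity on $L_0^\perp\cap\langle p_1,p_1',p_2,p_2'\rangle$, that is, on the two hyperbolic planes. The formulas in the proof of Lemma~\ref{lem:comp} and \eqref{eq:decomp} provide a $\rho$-isomorphism $M\to M'$.

Now suppose that $q$ is anisotropic, and apply the above over $K$. If $L_0$ is regular, then $\rho$ is a product of reflections by the Cartan--Dieudonn\'e theorem, as $K$ is infinite. If $L_0$ is inseparable, then $\rho$ is the identity, because the norm is injective.

For anisotropic $r,r'\in L_K$, the operator $rr'$ is a $\tau_r\tau_{r'}$-isomorphism of $M_K$ with itself. Composing with such operators, we may assume that $\rho$ is either the identity or the reflection $\tau_1$. In both cases $\rho$ is defined over $k$. Let $M''$ be $M'$ with $v$ acting as $\rho(v)$. Then $M_K\cong M''_K$, and so $M\oplus M\cong M''\oplus M''$ as graded modules over $k$.

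These modules have finite length. In the regular case they are finite-dimensional. In the inseparable case $L_0$ is a field, so $Y^-\oplus Y^+$ is a simple graded module, and by \eqref{eq:decomp} so is $M_K$; the same holds for $M''_K$. By the Krull--Schmidt theorem, $M\cong M''$.
\end{proof}

\subsection{Every exceptional quadrangle arises}

\begin{theorem}\label{th:all}
Every proper quadrangular algebra $\Xi$ with $\dim L\ge5$ and $h\ne0$ is equivalent to some $\Xi(C_1,C_2,e,u)$.
\end{theorem}

\begin{proof}
It suffices to find $C_1$, $C_2$ and $\lambda\in k^*$ such that
\begin{equation}\label{eq:goal}
n_1\perp-n_2\cong2\Hh\perp\lambda q.
\end{equation}
Indeed, Witt cancellation then shows that $q_A$ has a non-zero singular vector $e$, and that $(L,q)$ is isometric to $(e^\perp/ke,\lambda^{-1}q_A)$. Let $M'$ be the module of Section~\ref{sec:constr} for a base point $u$ with $q_A(u)=\lambda$; it does not depend on the choice of $u$. By Proposition~\ref{prop:B}, there are an isometry $\rho\colon L\to e^\perp/ke$ and a $\rho$-isomorphism $M\to M'$. Now choose $u$ to represent $\rho(1)$. Then $\Xi$ and $\Xi(C_1,C_2,e,u)$ have isomorphic data $(L,q,1,X,\cdot)$, so they are equivalent by Proposition~\ref{prop:A}.

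If $q$ is isotropic, Lemma~\ref{lem:comp} shows that $q\cong2\Hh\perp q(l_0)\,n_C$ for a composition algebra $C$. So \eqref{eq:goal} holds with $C_1$ split and $C_2=C$. This proves the theorem for isotropic $q$.

Now let $q$ be anisotropic. By the case just settled, applied to $\Xi_K$, the map $h$ is non-degenerate. If (D2) fails, Lemma~\ref{lem:D2} shows that $q$ is the norm of an octonion algebra $C_1$, and \eqref{eq:goal} holds with $C_2=M_2(k)$. If (D2) holds, then \eqref{eq:goal} follows from Theorem~\ref{th:weiss}(i) and Lemma~\ref{lem:forms}.
\end{proof}

If $C_1$ and $C_2$ are division algebras, then $q_A$ is isotropic exactly when they contain isomorphic quadratic field extensions of $k$, separable or not. Theorems~\ref{th:weiss}, \ref{th:aniso} and~\ref{th:all} therefore give the following.

\begin{corollary}\label{cor:moufang}
Over any field, the Moufang quadrangles of type $E_6$, $E_7$, $E_8$ and $F_4$ are exactly those defined by the algebras $\Xi(C_1,C_2,e,u)$, where $C_1$ is an octonion division algebra, $C_2$ is a division composition algebra, and $C_1$ and $C_2$ have isomorphic subalgebras of dimension $2$ but not of dimension $4$. The type is $E_6$, $E_7$, $E_8$ or $F_4$ according as $C_2$ is a separable quadratic extension, a quaternion algebra, an octonion algebra or a purely inseparable extension.\qed
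\end{corollary}

\end{document}
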